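\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate,hyperref}

\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\HH{\mathcal{H}}
\def\reg{Reg(\partial\Omega_U)}
\def\sing{Sing_1(\partial\Omega_U)}
\def\branch{Sing_2(\partial\Omega_U)}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}

\title[A short proof for the vectorial Bernoulli problem]{A short proof of free boundary regularity for the vectorial Bernoulli problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the regularity theorem of Mazzoleni, Terracini and Velichkov for the minimizers of
\[
\int_D|\nabla U|^2\,dx+\Lambda\big|\{U\neq0\}\big|,\qquad U:D\subset\R^d\to\R^k,
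\]
whose components may change sign. We apply the Friedland--Hayman inequality to a suitable projection of $U$ and find that the direction $U/|U|$ has H\"older continuous boundary values wherever $\{U\neq0\}$ has density less than one. This reduces the problem to the scalar one without Reifenberg flatness, NTA domains, boundary Harnack principles or a vectorial improvement of flatness. As in the original paper, the measure bound for the one-phase singular set rests on a theorem of Edelen and Engelstein; we obtain it on compact sets containing no branching points.
\end{abstract}

\maketitle

\section{Introduction}

The vectorial Bernoulli problem extends the one-phase problem of Alt and Caffarelli \cite{altcaf} to several functions which share the cost of their support. It was first studied under a sign condition on the components \cite{csy,mtv1}. Mazzoleni, Terracini and Velichkov \cite{mtv} removed this condition by showing that, near a point of density $1/2$, some component has a sign. In this paper we deduce this fact, at every point of density less than one, from a classical growth estimate for subharmonic functions. The same estimate gives the H\"older continuous boundary condition needed to apply the scalar theory.

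\medskip

Let $D\subset\R^d$ be a smooth open set of finite measure, $\Lambda>0$ and $\Phi\in H^{1/2}(\partial D;\R^k)$. For $U=(u_1,\dots,u_k)$ we write $\Omega_U:=\{|U|>0\}$, and we consider the problem
\begin{equation}\label{vectfb}
\min\Big\{\int_D|\nabla U|^2\,dx+\Lambda|\Omega_U|\ :\ U\in H^1(D;\R^k),\ U=\Phi\text{ on }\partial D\Big\}.
\end{equation}
The free boundary is $\Gamma:=\partial\Omega_U\cap D$. A blow-up limit at $x\in\Gamma$ is a locally uniform limit of the functions $y\mapsto U(x+r_ny)/r_n$, with $r_n\to0$. We prove \cite[Theorem 1.1]{mtv}, in the following form.

\begin{teo}\label{main}
Problem \eqref{vectfb} has a solution. Every solution $U$ is locally Lipschitz in $D$, and $\Omega_U$ has locally finite perimeter in $D$. The Lebesgue density $\Theta(x)$ of $\Omega_U$ exists at every $x\in\Gamma$, and $\Gamma$ is the disjoint union of
\[
\reg:=\{\Theta=\tfrac12\},\qquad \sing:=\{\tfrac12<\Theta<1\},\qquad \branch:=\{\Theta=1\}.
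\]
\begin{enumerate}[(1)]
\item $\reg$ is open in $\Gamma$ and is locally a $C^\infty$ graph.
\item There is $d^*\in\{5,6,7\}$ such that, for every compact set $K\subset D\setminus\branch$:
\begin{itemize}
\item if $d<d^*$, then $\sing=\emptyset$;
\item if $d=d^*$, then $\sing$ consists of isolated points and $\sing\cap K$ is finite;
\item if $d>d^*$, then $\HH^{d-d^*}(\sing\cap K)<\infty$; in particular, $\dim_{\HH}\sing\le d-d^*$.
\end{itemize}
\item The branching set $\branch$ is closed in $D$ and has locally finite $\HH^{d-1}$ measure in $D$. All the blow-up limits at its points are linear.
\end{enumerate}
\end{teo}

\subsection{Remarks on the statement about $\sing$}\label{sub:scope}
The number $d^*$ is the first dimension in which the scalar one-phase problem has a singular minimizing cone. The bounds $5\le d^*\le7$ come from \cite{cjk,js,dsj}. The value $d^*=7$, announced in \cite{oai}, is not needed here.

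Our wording differs from that of \cite{mtv} in one respect. There, the last two claims of (2) read ``finite'' and ``locally finite in $D$'', with no mention of $\branch$. These claims are not proved in \cite{mtv}, but are quoted from \cite{mtv1} and \cite[Theorem 1.15]{ee}. Both references assume a sign condition, which rules out branching points. They therefore give estimates only on compact subsets of the open set $D\setminus\branch$, which contains $\sing$, and this is what we prove. If the wording of \cite{mtv} is read as also controlling the accumulation of $\sing$ at branching points (or, for $d=d^*$, at $\partial D$), then it is a stronger assertion, which we do not prove. We know of no proof of it. The closedness of $\sing$ in $D$, which would exclude accumulation at branching points, is stated in \cite{desv} with a reference to \cite{mtv1,mtv}, but \cite{mtv} contains no argument for it.

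\subsection{Relation with the earlier proofs}
In \cite{mtv} the regular part is shown to be Reifenberg flat, and hence NTA by a theorem of Kenig and Toro. The boundary Harnack principle of Jerison and Kenig then gives the sign of one component and the H\"older continuity of the ratios of the components. After this, De Silva's scalar theorem \cite{desilva} and a higher order boundary Harnack principle yield (1). Maiale, Tortone and Velichkov \cite{matv} later proved a boundary Harnack principle on optimal domains without the NTA theory. Kriventsov and Lin \cite{kl} and, more simply, De Silva and Tortone \cite{dst} instead prove a partial Harnack inequality and an improvement of flatness for the system itself. For $d=2$ there is also the epiperimetric approach of \cite{sv}. We refer to \cite{tv} for a survey.

We keep from \cite{mtv1,mtv} the final appeal to De Silva's theorem. Everything that concerns flat domains and boundary Harnack principles is replaced by Proposition \ref{p:direction}, whose proof is a direct estimate and uses neither flatness nor compactness. The proposition also holds on $\sing$. There it provides the sign condition required in \cite{ee}, which is not verified at such points in \cite{mtv}.

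The tools are classical. The growth estimate goes back to Carleman and to Friedland and Hayman \cite{fh}, and it underlies the Alt--Caffarelli--Friedman formula \cite{acf}. The fact that this formula gains a power of the radius when the zero set is thick was used by Aguilera, Caffarelli and Spruck \cite{acs}, and then in \cite{csy,matv}, to construct Harnack chains. The formula was applied to the projections $e\cdot U$ at branching points in \cite{mtv,desv}. What seems to be new is that, if $e$ is chosen according to a pair of points, the gain controls the oscillation of $U/|U|$ directly.

\subsection{Plan of the paper and idea of the proof}
Let $\omega=U/|U|$, take $y,z\in\Omega_U\cap B_r(x)$, and let $e$ be the unit vector in the direction of $\omega(y)-\omega(z)$. Then $e\cdot\omega(y)=-e\cdot\omega(z)=\frac12|\omega(y)-\omega(z)|$, and so
\begin{equation}\label{e:idea}
|U(y)|\,|U(z)|\,|\omega(y)-\omega(z)|^2\le4\sup_{B_r(x)}(e\cdot U)^+\sup_{B_r(x)}(e\cdot U)^-.
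\end{equation}
The functions $(e\cdot U)^\pm$ are subharmonic and are positive on disjoint subsets of $\Omega_U$. If $\Theta(x)<1$, these two sets miss a fixed proportion of the spheres around $x$, on average. This forces the right-hand side to decay like $r^{2+2\alpha}$ for some $\alpha>0$. Since $|U|$ grows linearly, $\omega$ must converge at the rate $r^\alpha$.

Section \ref{s:basic} contains the growth estimate and, for completeness, short proofs of the standard properties of minimizers. In Section \ref{s:reg} we carry out the argument above and prove (1). In Section \ref{s:sing} we prove (2) and (3). No result of \cite{mtv1,mtv} is quoted. Besides standard analysis, we use the inequality \eqref{e:FH}, the scalar results in Theorem \ref{t:scalar} and, only for the last two claims of (2), Theorem \ref{t:ee}.

\section{Behavior of the solutions near the free boundary}\label{s:basic}

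A minimizing sequence for \eqref{vectfb} is bounded in $H^1$ by the Poincar\'e inequality. A subsequence converges weakly and almost everywhere, and its limit is a solution by lower semicontinuity and Fatou's lemma.

Dividing $U$ by $\sqrt\Lambda$, we assume that $\Lambda=1$. For scalar or vector-valued $V$ we set
\[
J(V;A):=\int_A|\nabla V|^2\,dx+|\Omega_V\cap A|.
\]
We only use that $U$ is a \emph{local minimizer}: $J(U;B)\le J(V;B)$ whenever $B\Subset D$ is a ball and $V-U\in H^1_0(B;\R^k)$. This property is invariant under orthogonal transformations of $\R^k$. By Fubini's theorem it is also preserved if we add a variable on which $U$ does not depend. The cases $d\le2$ of the theorem thus follow from the case $d=3$, and we assume that $d\ge3$.

\subsection{Continuity and a growth estimate}
Let $U_B$ be the harmonic function in the ball $B=B_r(x)\Subset D$ with the same trace as $U$. Using it as a competitor, we get
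\begin{equation}\label{e:replace}
\int_B|\nabla(U-U_B)|^2\le|B\setminus\Omega_U|.
\end{equation}
Since $\int_B\nabla U_B(y)(y-x)\,dy=0$, it follows that
\[
\Big|\frac{d}{dr}\fint_{B_r(x)}U\Big|=\Big|\fint_B\nabla(U-U_B)(y)\,\frac{y-x}{r}\,dy\Big|\le1.
\]
Hence the averages converge locally uniformly as $r\to0$, so $U$ is continuous and
\begin{equation}\label{e:mean}
\Big|U(x)-\fint_{B_r(x)}U\Big|\le r.
\end{equation}
In particular $\Omega_U$ is open and, by \eqref{e:replace}, $U$ is harmonic in $\Omega_U$.

We use the Friedland--Hayman inequality in the following form. \emph{If $f\in H^1(\partial B_1)$ is continuous and $\{f\ne0\}$ occupies a fraction $S$ of the sphere, then}
\begin{equation}\label{e:FH}
\int_{\partial B_1}|\nabla_\tau f|^2\ge a(a+d-2)\int_{\partial B_1}f^2,\qquad a=2(1-S).
\end{equation}
In \cite[Theorem 3]{fh} (see also the proof of \cite[Lemma 5.1]{acf}) this is the bound for $S\ge\frac14$. For $S<\frac14$ it is proved there with the larger number $\frac32+\frac12\log\frac1{4S}$ in place of $a$.

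\begin{lemma}\label{l:growth}
Let $w\in H^1(B_R)\cap C(\overline B_R)$ be non-negative and harmonic in $\{w>0\}$. Let $S(t)$ be the fraction of $\partial B_t$ on which $w>0$. Then
\[
\sup_{B_r}w\le C_d\exp\Big(-2\int_r^R(1-S(t))\,\frac{dt}t\Big)\sup_{B_R}w\qquad\text{for }0<r\le R.
\]
\end{lemma}

\begin{proof}
We may assume that $r\le R/4$. Testing the equation with $\varphi\,(w-\eps)^+$, $\varphi\in C_c^\infty(B_R)$, and letting $\eps\to0$, we get $\Delta w^2=2|\nabla w|^2$ in $B_R$. Thus $h(t):=\fint_{\partial B_t}w^2$ is non-decreasing, and $P:=th'+(d-2)h\ge h$ is locally absolutely continuous. Set $a(t)=2(1-S(t))$. By \eqref{e:FH}, for almost every $t$,
\[
tP'=2t^2\fint_{\partial B_t}|\nabla w|^2\ge2\fint_{\partial B_t}\Big(t^2(\partial_rw)^2+a^2w^2+a(d-2)w^2\Big)\ge2aP.
\]
By the mean value theorem there is $T\in(R/2,R)$ with $P(T)\le d\,h(R)$. Since $w^2$ is subharmonic,
\[
\sup_{B_r}w^2\le C_dP(2r)\le C_d\exp\Big(-2\int_{2r}^Ta(t)\,\frac{dt}t\Big)h(R).
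\]
As $0\le a\le2$, extending the integral to $(r,R)$ only changes the constant.
\end{proof}

Let $\sigma(x,t)$ be the fraction of $\partial B_t(x)$ contained in $\Omega_U$. For a unit vector $e\in\R^k$, the lemma applies to $(e\cdot U)^\pm$, and the corresponding fractions satisfy $S_++S_-\le\sigma$. Multiplying the two estimates, we get, for $B_R(x)\Subset D$ and $r\le R$,
\begin{equation}\label{e:product}
\sup_{B_r(x)}(e\cdot U)^+\sup_{B_r(x)}(e\cdot U)^-\le C_d\,\frac{r^2}{R^2}\exp\Big(-2\int_r^R(1-\sigma(x,t))\,\frac{dt}t\Big)\sup_{B_R(x)}|U|^2.
\end{equation}

\subsection{Lipschitz continuity, non-degeneracy and perimeter}
The three arguments below follow \cite{acf}, \cite{altcaf} and \cite{mtv}, respectively.

\begin{lemma}\label{l:basic}
Every local minimizer $U$ has the following properties.
\begin{enumerate}[(i)]
\item $U$ is locally Lipschitz in $D$.
\item There is $c_d>0$ such that $\sup_{B_r(x)}|U|\ge c_d\,r$ whenever $x\in\overline\Omega_U$ and $B_r(x)\Subset D$.
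\item $\Gamma$ has locally finite $\HH^{d-1}$ measure in $D$, and $\Omega_U$ has locally finite perimeter in $D$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of (i)]
Let $B_{3R}(x_0)\Subset D$, let $x\in B_{2R}(x_0)$ be a zero of $U$, and let $r\le R$. The averages $m_\pm$ of $u_i^\pm$ on $B_r(x)$ satisfy $|m_+-m_-|\le r$ by \eqref{e:mean}, and $m_+m_-\le Cr^2$ by \eqref{e:product}. Hence $\fint_{B_r(x)}|U|\le Cr$. Now let $y\in\Omega_U\cap B_R(x_0)$. If the nearest zero $x$ of $U$ is at distance $s\le R/2$ from $y$, then the gradient estimate in $B_s(y)$ gives
\[
|\nabla U(y)|\le\frac Cs\fint_{B_{2s}(x)}|U|\le C.
\]
Otherwise we use the gradient estimate in $B_{R/2}(y)$. Outside $\Omega_U$ we have $\nabla U=0$ almost everywhere.
\end{proof}

\begin{proof}[Proof of (ii) and (iii)]
In $\Omega_U$ write $U=\rho\,\omega$ with $\rho=|U|$, so that $|\nabla U|^2=|\nabla\rho|^2+\rho^2|\nabla\omega|^2$. Comparing $U$ with $v\omega$, extended by zero, we get
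\begin{equation}\label{e:inward}
J(\rho;B)\le J(v;B)\quad\text{if $v$ is Lipschitz, $0\le v\le\rho$ in $B$ and $v=\rho$ on $\partial B$.}
\end{equation}

For (ii), rescale so that $B_r(x)=B_1$ and set $m=\sup_{B_1}\rho$. Let $b$ vanish on $\overline B_{1/2}$, equal $m$ on $\partial B_1$ and be harmonic in between. We take $v=\min\{\rho,b\}$ in \eqref{e:inward}, integrate by parts and use the trace inequality:
\begin{align*}
0<J(\rho;B_{1/2})&\le-2\int_{B_1\setminus B_{1/2}}\nabla b\cdot\nabla(\rho-b)^+=C_d\,m\int_{\partial B_{1/2}}\rho\\
&\le C_d\,m\int_{B_{1/2}}(|\nabla\rho|+\rho)\le C_d\,m(1+m)J(\rho;B_{1/2}).
\end{align*}
Thus $m\ge c_d$.

For (iii), take balls $B'\Subset B\Subset D$ and a cut-off function $\eta\in C_c^\infty(B;[0,1])$ equal to $1$ on $B'$. For $\eps\le1$, the function $v=(\rho-\eps\eta)^+$ satisfies $|\nabla v|^2\le|\nabla\rho|^2+C\eps$. So \eqref{e:inward} gives $|\{0<\rho\le\eps\}\cap B'|\le C\eps$. By (i) and (ii), every ball $B_r(x)\subset B'$ centered on $\Gamma$ meets $\{0<\rho\le Cr\}$ in a set of measure at least $cr^d$. For small $r$, a disjoint family of such balls therefore has at most $Cr^{1-d}$ elements. This bounds $\HH^{d-1}(\Gamma)$ locally, and the perimeter bound follows from \cite[Proposition 3.62]{afp}.
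\end{proof}

\subsection{The Weiss energy and the Lebesgue density}
For $x\in\Gamma$ we set, following Weiss \cite{weiss},
\[
\theta(x,r):=\frac{|\Omega_U\cap B_r(x)|}{|B_r|},\quad H(x,r):=\frac1{r^2}\fint_{\partial B_r(x)}|U|^2,\quad W(x,r):=\frac{J(U;B_r(x))}{|B_r|}-d\,H(x,r).
\]

\begin{lemma}\label{l:weiss}
Let $x\in\Gamma$ and suppose that $|\nabla U|\le L$ in $B_R(x)\Subset D$. Then, for almost every $r<R$,
\begin{equation}\label{e:weiss}
\partial_rW(x,r)\ge\frac dr\fint_{\partial B_r(x)}\Big|\partial_rU-\frac Ur\Big|^2.
\end{equation}
The density $\Theta(x)$ exists and equals $\lim_{r\to0}W(x,r)$. Moreover, for $0<r\le R$,
\begin{equation}\label{e:average}
\int_r^R\sigma(x,t)\,\frac{dt}t\le W(x,R)\log\frac Rr+1+dL^2.
\end{equation}
\end{lemma}

\begin{proof}
We drop $x$ from the notation. The functions $\theta,H,W$ are locally Lipschitz in $r>0$, and
\[
r\theta'=d(\sigma-\theta),\qquad rH'=2\fint_{\partial B_r}\frac Ur\cdot\Big(\partial_rU-\frac Ur\Big),\qquad0\le H\le L^2.
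\]
Comparison with the one-homogeneous extension of $U|_{\partial B_r}$ gives
\[
\frac{J(U;B_r)}{|B_r|}\le\fint_{\partial B_r}|\nabla_\tau U|^2+H+\sigma,\quad\text{that is,}\quad\Big(\frac{J(U;B_r)}{|B_r|}\Big)'\ge\frac dr\Big(\fint_{\partial B_r}|\partial_rU|^2-H\Big).
\]
Subtracting $d\,H'$, we obtain \eqref{e:weiss}. Since $W\ge-dL^2$, the limit $W(0^+)$ is finite.

Next, $\Delta|U|^2=2|\nabla U|^2$, as in the proof of Lemma \ref{l:growth}. Hence $\int_{B_r}|\nabla U|^2=\int_{\partial B_r}U\cdot\partial_rU$, which means that $W-\theta=\frac d2rH'$. It follows that
\[
\sigma=W+r\Big(\frac\theta d-\frac d2H\Big)',
\]
and integrating against $dr/r$ gives \eqref{e:average}. By the Cauchy--Schwarz inequality and \eqref{e:weiss}, we also have $(W-\theta)^2\le dL^2\,rW'$, so $\int_0^R(W-\theta)^2\,\frac{dr}r<\infty$. Since $\theta$ is a Lipschitz function of $\log r$, this forces $\theta(r)\to W(0^+)$.
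\end{proof}

\subsection{The blow-up limits}
By Lemma \ref{l:basic}, blow-up limits exist at every $x\in\Gamma$ and do not vanish identically.

\begin{lemma}\label{l:blowup}
Every blow-up limit $U_0$ at $x\in\Gamma$ is a one-homogeneous local minimizer in $\R^d$, and $|\Omega_{U_0}\cap B_1|\le\Theta(x)|B_1|$. If $\Theta(x)=1$, then $U_0$ is linear.
\end{lemma}

\begin{proof}
Let $U_n\to U_0$ be the blow-up sequence. By \eqref{e:weiss}, $\nabla U_n(y)y-U_n(y)\to0$ in $L^2_{loc}(\R^d\setminus\{0\})$, so $U_0$ is one-homogeneous. The measure bound is Fatou's lemma.

Let $V\in H^1_{loc}$ coincide with $U_0$ outside $B_R$, and let $\eta\in C_c^\infty(B_{R+\delta};[0,1])$ equal $1$ on $B_R$. We compare $U_n$ with $\eta V+(1-\eta)U_n$. By the uniform convergence and the Lipschitz bound,
\[
J(U_0;B_R)\le\liminf_{n\to\infty}J(U_n;B_{R+\delta})\le J(V;B_R)+C|B_{R+\delta}\setminus B_R|,
\]
with $C$ independent of $\delta$. Letting $\delta\to0$ proves the minimality.

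If $\Theta(x)=1$, then \eqref{e:replace} shows that $\Delta U_n\to0$ as distributions. Thus $U_0$ is harmonic and one-homogeneous, hence linear.
\end{proof}

\section{Regularity at the one-phase points}\label{s:reg}

\subsection{The direction of $U$ and the constant sign}
The following proposition is the main step of the proof. Recall that $\omega=U/|U|$ in $\Omega_U$.

\begin{prop}\label{p:direction}
Let $x_0\in\Gamma$ and $0<\alpha<1-\Theta(x_0)$. There are $C,R>0$, a neighborhood $\Gamma_0$ of $x_0$ in $\Gamma$ and a $C^{0,\alpha}$ map $\xi:\Gamma_0\to\R^k$, with $|\xi|=1$, such that
\begin{equation}\label{e:direction}
\big|U(y)-|U(y)|\,\xi(x)\big|\le C|y-x|^{1+\alpha}\qquad\text{for }x\in\Gamma_0,\ y\in B_R(x).
\end{equation}
Moreover, $\omega(y)\to\xi(x_0)$ as $y\to x_0$ in $\Omega_U$. In particular, if $e\cdot\xi(x_0)>0$, then $e\cdot U>0$ in $\Omega_U$ near $x_0$.
\end{prop}

\begin{proof}
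Fix $R$ such that $B_{2R}(x_0)\Subset D$ and $W(x_0,R)<1-\alpha$. By continuity, there is $\delta\in(0,R/4)$ such that $W(x,R)\le1-\alpha$ for all $x\in\Gamma_0:=\Gamma\cap B_\delta(x_0)$. The constants below do not depend on $x\in\Gamma_0$ or on $r\le R$.

\smallskip
\emph{Step 1. The oscillation of $\omega$.} By \eqref{e:average}, $\int_r^R(1-\sigma(x,t))\frac{dt}t\ge\alpha\log\frac Rr-C$. So the right-hand side of \eqref{e:product} is at most $Cr^{2+2\alpha}$, for every unit vector $e$. Together with \eqref{e:idea}, this gives
\begin{equation}\label{e:pairs}
|U(y)|\,|U(z)|\,|\omega(y)-\omega(z)|^2\le Cr^{2+2\alpha}\qquad\text{for }y,z\in\Omega_U\cap\overline B_r(x).
\end{equation}

\emph{Step 2. The map $\xi$.} Let $z_r$ be a maximum point of $|U|$ on $\overline B_r(x)$. By non-degeneracy, $|U(z_r)|\ge c_dr$. Taking $z=z_r$ in \eqref{e:pairs} and using $|U(y)|\le|U(z_r)|$, we get
\[
\big|U(y)-|U(y)|\,\omega(z_r)\big|\le Cr^{1+\alpha}\qquad\text{for }y\in\overline B_r(x).
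\]
The choice $y=z_s$ gives $|\omega(z_s)-\omega(z_r)|\le Cr^\alpha$ for $r/2\le s\le r$. Summing over dyadic radii, we see that $\omega(z_r)$ has a limit $\xi(x)$ as $r\to0$, and that $|\omega(z_r)-\xi(x)|\le Cr^\alpha$. With $r=|y-x|$, this proves \eqref{e:direction}.

If $x'\in\Gamma_0$ and $r=|x-x'|$, we apply \eqref{e:direction} at both $x$ and $x'$, with $y=z_r$. This gives $c_dr\,|\xi(x)-\xi(x')|\le Cr^{1+\alpha}$, so $\xi\in C^{0,\alpha}$.

\smallskip
\emph{Step 3. The convergence of $\omega$.} Let $y\in\Omega_U$ be close to $x_0$, let $s=\dist(y,\Gamma)$, and let $x\in\Gamma_0$ realize this distance. By \eqref{e:direction}, for a suitable constant $C_1$, the function $f=\xi(x)\cdot U+C_1s^{1+\alpha}$ satisfies $f\ge|U|$ in $B_s(y)$, where it is harmonic. Non-degeneracy and the interior Harnack inequality give
\[
\frac{c_d\,s}2\le\sup_{B_{s/2}(y)}f\le Cf(y)\le C|U(y)|+Cs^{1+\alpha}.
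\]
Since $s$ is small, $|U(y)|\ge cs$. Dividing \eqref{e:direction} by $|U(y)|$, we obtain $|\omega(y)-\xi(x)|\le Cs^\alpha$. Hence $|\omega(y)-\xi(x_0)|\le C|y-x_0|^\alpha$.
\end{proof}

\subsection{Reduction to the scalar problem and $C^{1,\beta}$ regularity}
Let $u\ge0$ be continuous and harmonic in $\{u>0\}$. As in \cite{desilva}, we call $u$ a \emph{viscosity solution with slope $g$} if the following holds at each free boundary point $x$. Whenever $\varphi\in C^2$, $\varphi(x)=0$, $\nabla\varphi(x)\neq0$ and $\varphi^+\le u$ near $x$, we have $|\nabla\varphi(x)|\le g(x)$; if instead $\varphi^+\ge u$ near $x$, we have $|\nabla\varphi(x)|\ge g(x)$.

\begin{teo}[The scalar one-phase problem]\label{t:scalar}\
\begin{enumerate}[(a)]
\item Let $u\not\equiv0$ be a scalar, non-negative, one-homogeneous local minimizer in $\R^d$. Then $u$ is a viscosity solution with slope $1$, and $|\Omega_u\cap B_1|\ge\frac12|B_1|$. If equality holds, or if $d<d^*$, then $u(y)=(y\cdot\nu)^+$ for a unit vector $\nu$.
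\item Given $\alpha\in(0,1)$, there are $\eps,\beta\in(0,1)$ with the following property. Let $u$ be a viscosity solution in $B_1$ with slope $g$, and let $0\in\partial\Omega_u$. If
\[
g(0)=1,\qquad[g]_{C^{0,\alpha}(B_1)}\le\eps,\qquad(y_d-\eps)^+\le u\le(y_d+\eps)^+\ \text{ in }B_1,
\]
then $\partial\Omega_u$ is a $C^{1,\beta}$ graph in $B_{1/2}$.
\end{enumerate}
\end{teo}

For (a) see \cite[Chapters 7 and 9]{vel}. The claims about the measure are the Faber--Krahn inequality on the sphere, and the claim for $d<d^*$ is the definition of $d^*$. Part (b) is \cite[Theorem 1.1]{desilva}.

\begin{lemma}\label{l:C1}
We have $\Theta\ge\frac12$ on $\Gamma$. Suppose that $\Theta(x_0)=\frac12$, or that $\Theta(x_0)<1$ and $d<d^*$. Then, near $x_0$, the set $\Omega_U$ is the region above a $C^{1,\beta}$ graph. In particular, $\Theta=\frac12$ on $\Gamma$ near $x_0$.
\end{lemma}

\begin{proof}
Let $\Theta(x_0)<1$. We apply Proposition \ref{p:direction} and choose coordinates in which $x_0=0$ and $\xi(0)=e_1$. Then $u_1\ge0$ and $\{u_1>0\}=\Omega_U$ near $0$.

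By \eqref{e:direction}, every blow-up limit at $x\in\Gamma_0$ has the form $\xi(x)\,u$ with $u\ge0$. Since $J(\xi(x)v;B)=J(v;B)$ for every scalar $v$, Lemma \ref{l:blowup} shows that Theorem \ref{t:scalar}(a) applies to $u$. In particular, $\Theta(0)\ge\frac12$.

Let $g$ be a $C^{0,\alpha}$ extension of the first component of $\xi$. Then $g(0)=1$, and $u_1$ is a viscosity solution with slope $g$ near $0$. Indeed, if $\varphi^+\le u_1$ near $x\in\Gamma_0$, then blowing up at $x$ gives $(\nabla\varphi(x)\cdot y)^+\le g(x)u(y)$. Since $u$ has slope $1$, we get $|\nabla\varphi(x)|\le g(x)$. The other inequality is proved in the same way.

Under either of the two assumptions of the lemma, Theorem \ref{t:scalar}(a) provides, after a rotation, a blow-up sequence $U_n=U(r_n\,\cdot)/r_n$ converging to $y_d^+e_1$. Let $\eps$ be as in Theorem \ref{t:scalar}(b) and let $n$ be large. By non-degeneracy, $U_n=0$ in $B_1\cap\{y_d\le-\eps/2\}$. So the first component of $U_n$ lies between $(y_d-\eps)^+$ and $(y_d+\eps)^+$ in $B_1$. Its slope $g(r_n\,\cdot)$ has $C^{0,\alpha}$ seminorm at most $Cr_n^\alpha\le\eps$. The conclusion follows from Theorem \ref{t:scalar}(b).
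\end{proof}

\subsection{Higher regularity}
We use the partial hodograph transform of \cite{kn}, which was applied to this system in \cite{csy}. The computation is shorter if one transforms the functional rather than the equations.

\begin{lemma}\label{l:smooth}
$\reg$ is locally a $C^\infty$ graph.
\end{lemma}

\begin{proof}
Let $0\in\reg$, with the coordinates of the previous proof. By boundary regularity for harmonic functions, $U$ is $C^{1,\beta}$ in $\overline\Omega_U$ near $0$, and $\nabla U(0)=e_1\otimes e_d$. Thus $x\mapsto y=(x',u_1(x))$ is a $C^{1,\beta}$ diffeomorphism from a neighborhood of $0$ in $\overline\Omega_U$ onto a half-ball $B_\delta^+=B_\delta\cap\{y_d\ge0\}$. Define $\psi\in C^{1,\beta}(B_\delta^+;\R^k)$ by
\begin{equation}\label{e:hodograph}
x=\big(y',y_d+\psi_1(y)\big),\qquad U(x)=\big(y_d,\psi_2(y),\dots,\psi_k(y)\big).
\end{equation}
Then $\nabla\psi(0)=0$, the components $\psi_2,\dots,\psi_k$ vanish on $\{y_d=0\}$, and $\Gamma$ is the graph of $\psi_1(\cdot,0)$. Setting $q=1+\partial_d\psi_1$, we have $(|\nabla U|^2+1)\,dx=F(\nabla\psi)\,dy$, where
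\[
F(\nabla\psi)=2+\frac1q\Big(|\nabla\psi_1|^2+\sum_{i=2}^k\big(|q\nabla'\psi_i-\partial_d\psi_i\,\nabla'\psi_1|^2+(\partial_d\psi_i)^2\big)\Big).
\]
The function $F$ is smooth near $0$, and $F(p)=2+|p|^2+O(|p|^3)$.

Let $\phi\in C_c^\infty(B_\delta;\R^k)$, with $\phi_2,\dots,\phi_k$ vanishing on $\{y_d=0\}$. For small $t$, replace $\psi$ by $\psi+t\phi$ in \eqref{e:hodograph} and extend the resulting map by zero below the new graph. This is a competitor for $U$, and so
\[
\int_{B_\delta^+}DF(\nabla\psi):\nabla\phi\,dy=0.
\]

We conclude by the usual bootstrap. Suppose that $\psi\in C^{m,\beta}_{loc}(B_\delta^+)$ for some $m\ge1$. Let $\zeta$ be a tangential difference quotient of a tangential derivative of $\psi$ of order $m-1$. Then, on smaller half-balls,
\[
\int(A\nabla\zeta+f):\nabla\phi\,dy=0,
\]
where $A$, $f$ and $\zeta$ are bounded in $C^{0,\beta}$, uniformly in the increment. If $\delta$ is small, $A$ is uniformly close to $\frac12D^2F(0)=\mathrm{Id}$. For $A=\mathrm{Id}$ the system decouples into a Neumann problem for $\zeta_1$ and Dirichlet problems for $\zeta_2,\dots,\zeta_k$. The Schauder estimates for these problems persist under such a perturbation, and they bound $\zeta$ in $C^{1,\beta}_{loc}$. Hence the derivatives of $\psi$ of order $m+1$ containing $\partial_d$ at most once are in $C^{0,\beta}_{loc}(B_\delta^+)$. So are the others, because the system $\operatorname{div}DF(\nabla\psi)=0$ can be solved for $\partial_d^2\psi$. By induction, $\psi\in C^\infty(B_\delta^+)$.
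\end{proof}

\section{Structure of the singular free boundary}\label{s:sing}

For $d\ge d^*$ we use the same result of Edelen and Engelstein as \cite{mtv}.

\begin{teo}[{\cite[Corollary 1.13 and Theorem 1.15]{ee}}]\label{t:ee}
Let $d>d^*$, and let $U$ be a local minimizer in a ball $B\subset\R^d$ whose components are all non-negative. Let $\Sigma$ be the set of free boundary points near which $\partial\Omega_U$ is not a $C^{1,\beta}$ graph for any $\beta>0$. Then $\Sigma$ has locally finite $\HH^{d-d^*}$ measure in $B$.
\end{teo}

By adding one variable, we see that the statement also holds for $d=d^*$, where $\HH^0$ is the counting measure.

\begin{proof}[Proof of Theorem \ref{main}]
Existence, Lipschitz continuity, the perimeter bound and the existence of $\Theta$ were proved in Section \ref{s:basic}. Since $\Theta\ge\frac12$ by Lemma \ref{l:C1}, the three sets cover $\Gamma$. Claim (1) follows from Lemmas \ref{l:C1} and \ref{l:smooth}.

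By Lemma \ref{l:weiss}, $\Theta$ is locally a decreasing limit of the continuous functions $W(\cdot,r)$, so it is upper semicontinuous on $\Gamma$. Hence $\branch=\{\Theta\ge1\}$ is closed in $D$. Its $\HH^{d-1}$ measure is locally finite by Lemma \ref{l:basic}(iii), and the blow-up limits at its points are linear by Lemma \ref{l:blowup}. This proves (3).

If $d<d^*$, then $\sing$ is empty by Lemma \ref{l:C1}. Let $d\ge d^*$ and $x_0\in\Gamma\setminus\branch$. Choose orthonormal coordinates in $\R^k$ such that $\xi(x_0)=k^{-1/2}(1,\dots,1)$. By Proposition \ref{p:direction}, all the components of $U$ are non-negative in a ball $B$ around $x_0$. Where $\Gamma$ is a $C^1$ graph the density is $\frac12$ or $1$, so $\sing\cap B\subset\Sigma$. By Theorem \ref{t:ee}, $\sing$ has finite $\HH^{d-d^*}$ measure in a neighborhood of $x_0$. Covering $\Gamma\cap K$ by finitely many such neighborhoods, we obtain (2).
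\end{proof}

\end{document}
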